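\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\interior}{\operatorname{int}}
\numberwithin{equation}{section}

\begin{document}

\title[The boundary of the fast escaping set]{The boundary of the fast
escaping set of a quasiregular map: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler, Fletcher and Nicks proved that, under a mild growth condition,
the Julia set of a quasiregular map is the boundary of its fast escaping
set. We give a short proof which rests on a Harnack type estimate and
uses neither path families nor counting functions.
\end{abstract}
\maketitle

\section{Introduction}
The iterates $f^k$ of a quasiregular map $f\colon\R^d\to\R^d$, $d\geq 2$,
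are again quasiregular, but their dilatation may grow exponentially.
(The terminology is explained in section~\ref{quasi}.)
For this reason the \emph{Julia set} $J(f)$ is defined in \cite{Be13,BN}
not through normality, but by a covering property: $x\in J(f)$ if
\[
\R^d\setminus\bigcup_{k=1}^\infty f^k(U)
\]
has capacity zero whenever $U$ is an open set containing~$x$.
The set $J(f)$ is closed and completely invariant; see
\cite[Section~1]{BN}.

Suppose that $f$ is of \emph{transcendental type}, that is, has an
essential singularity at~$\infty$. Write $M(r,f)=\max_{|x|=r}|f(x)|$ and
let $M^n(r,f)$ be the $n$-th iterate of $r\mapsto M(r,f)$.
The \emph{fast escaping set} is $A(f)=\bigcup_{L\in\N}A_L$, where
\begin{equation}\label{AL}
A_L=\{x\in\R^d\colon |f^{n+L}(x)|\geq M^n(R,f)\text{ for all }n\in\N\}.
\end{equation}
Every $R$ with $M^n(R,f)\to\infty$ leads to the same set $A(f)$.
For entire functions this set goes back to Bergweiler and
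Hinkkanen~\cite{BH}, and its boundary is the Julia set~\cite{RS1}.
For quasiregular maps it was introduced by Bergweiler, Drasin and
Fletcher~\cite{BDF}. Our aim is a simple proof of the following theorem of
Bergweiler, Fletcher and Nicks \cite[Theorem~1.2]{BFN}.

\begin{theorem}\label{main}
If a quasiregular map $f\colon\R^d\to\R^d$ satisfies
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}=\infty,
\end{equation}
then $J(f)=\partial A(f)$.
\end{theorem}

We deduce it from an estimate of Schottky type for a single map. Put
\[
\lambda(t)=\log\log\max\{t,e\}
\quad\text{and}\quad
\kappa(F)=\bigl(K_O(F)K_I(F)\bigr)^{1/d}.
\]

\begin{theorem}\label{schottky}
For every compact set $E\subset\R^d$ of positive capacity there is a
constant $C$ such that each non-constant quasiregular map
$F\colon B(a,3r)\to\R^d\setminus E$ satisfies
\[
\lambda(|F(x)|)-\lambda(|F(y)|)\leq C\kappa(F)
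\quad\text{for all } x,y\in B(a,r).
\]
\end{theorem}

The idea is that $\R^d\setminus E$ carries a positive $d$-superharmonic
function which grows like $\log|z|$, and the usual proof of Harnack's
inequality applies to its composition with~$F$. Near a point outside
$J(f)$ the oscillation of $\lambda(|f^n|)$ is therefore $O(\kappa(f)^n)$.
By~\eqref{growth} this is smaller than the gaps in the sequence
$\lambda(M^n(R,f))$, so nearby points escape fast either all together or
not at all.

The proof in \cite{BFN} compares two bounds for the modulus of a path
family. It requires a modulus estimate of Vuorinen, the $K_O$-inequality
with multiplicities, and two lemmas from \cite{Rickman} and~\cite{Be13} on
averages of counting functions. It also requires two of the main theorems
of~\cite{BN}, namely that $J(f)\neq\emptyset$ and that the points with
bounded orbit form a set of positive capacity. None of these results is
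used here. We need only textbook facts about capacity, Sobolev functions
and $d$-harmonic functions and, as does~\cite{BFN}, the existence theorem
for $A(f)$ from~\cite{BDF}. The latter enters only in the inclusion
$J(f)\subset\overline{A(f)}$. Our argument also gives a weaker growth
condition than that of~\cite{BFN}; see Remark~\ref{constant}.

The analytic technique is classical. It combines the logarithmic estimate
of Moser~\cite{Moser} with the oscillation lemma of
Gehring~\cite{Gehring}, as in the proof of Harnack's inequality by
Granlund~\cite{Granlund} and by Granlund, Lindqvist and Martio~\cite{GLM}.
Potential theory was used in place of path families by Eremenko and
Lewis~\cite{EL}, and later by Bonk and Poggi-Corradini~\cite{BP}, to prove
Rickman's Picard theorem. Harnack's inequality appears in quasiregular
dynamics, for another purpose, in \cite[Section~8]{BN}. The passage from a
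distortion estimate to the inclusion $\partial A(f)\subset J(f)$ follows
the pattern known for entire functions~\cite{BH,RS}, and the comparison of
$\log\log M^n(R,f)$ with the dilatation of $f^n$ is taken from~\cite{BFN}.

The closest later work known to us is by Nicks and
Sixsmith \cite[Theorem~1.6]{NS}. Using a conformally invariant metric,
they showed that if $J(f)\neq\partial A(f)$, then $\R^d\setminus J(f)$ has
an unbounded component which has a bounded complementary component.
We do not address the conjecture of~\cite{BFN} that $J(f)=\partial A(f)$
for all maps of transcendental type; see also \cite[Section~10.1]{BR}.

\section{Quasiregular maps}\label{quasi}
Our general reference is~\cite{Rickman}. We write $B(a,r)$ for the open
ball with centre $a$ and radius~$r$. Let $\Omega\subset\R^d$ be a domain.
A continuous map $F\colon\Omega\to\R^d$ of Sobolev class
$W^1_{d,\mathrm{loc}}$ is \emph{quasiregular} if there are constants
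$K_O,K_I\geq1$ such that, almost everywhere,
\begin{equation}\label{qr}
\frac{1}{K_O}\max_{|h|=1}|DF\,h|^d\leq\det DF
\leq K_I\min_{|h|=1}|DF\,h|^d .
\end{equation}
The least such constants are the dilatations $K_O(F)$ and $K_I(F)$.
Both are submultiplicative under composition, so that
\begin{equation}\label{iter}
1\leq\kappa(f^k)\leq\kappa(f)^k
\end{equation}
for a quasiregular self-map $f$ of~$\R^d$.

A non-constant quasiregular map $F$ is open. Hence the maximum of $|F|$
over a closed ball in $\Omega$ is attained on the boundary, and so is the
minimum if $F$ has no zeros in the ball. If $f\colon\R^d\to\R^d$ is not of
transcendental type, then $M(r,f)$ grows at most like a power of~$r$; this
is \cite[Theorem~III.4.7]{Rickman} applied at~$\infty$. Thus the maps in
Theorem~\ref{main} are of transcendental type.

A compact set $E$ has \emph{capacity zero} if, for one and then for every
open ball $B\supset E$, the infimum of $\int|\nabla\varphi|^d\,dm$ over all
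$\varphi\in C_0^\infty(B)$ with $\varphi\geq1$ on $E$ is zero. A closed
set has capacity zero if all its compact subsets do, and \emph{positive
capacity} otherwise. Sets of capacity zero have Hausdorff dimension zero
\cite[VII.1.15]{Rickman}. As $x\mapsto|x-a|$ is Lipschitz continuous, this
has the following consequence.

\begin{lemma}\label{spheres}
Let $a\in\R^d$. A closed set of capacity zero is disjoint from
$\partial B(a,t)$ for almost all $t>0$.
\end{lemma}

The existence theorem mentioned in the introduction is
\cite[Theorem~1.2]{BDF}.

\begin{lemma}\label{exist}
If $f\colon\R^d\to\R^d$ is quasiregular and of transcendental type, then
$A(f)\neq\emptyset$ and all components of $A(f)$ are unbounded.
\end{lemma}

\section{Superharmonic functions}\label{super}
Let $T$ be a measurable field of invertible $d\times d$ matrices on an
open set $\Omega\subset\R^d$, with $T$ and $T^{-1}$ bounded. We call a
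continuous function $w\in W^1_{d,\mathrm{loc}}(\Omega)$
\emph{$T$-superharmonic} if
\begin{equation}\label{weak}
\int_\Omega|T\nabla w|^{d-2}\langle T\nabla w,T\nabla\varphi\rangle\,dm\geq0
\end{equation}
for all non-negative $\varphi\in W^1_{d,\mathrm{loc}}(\Omega)$ with compact
support, and \emph{$T$-harmonic} if equality always holds. These are local
properties. When $T$ is the identity one says \emph{$d$-superharmonic} and
\emph{$d$-harmonic}. For instance, $\log|z|$ is $d$-harmonic for $z\neq0$,
and if $u$ is $d$-harmonic, then so is $\alpha u+\beta$ for
$\alpha,\beta\in\R$.

We recall three standard facts from the book~\cite{HKM}. For the first one
see \cite[Theorem~3.23 and Lemma~3.18]{HKM}.

\begin{lemma}\label{minimum}
The minimum of two $T$-superharmonic functions is $T$-superharmonic.
On a closed ball in $\Omega$, a $T$-superharmonic function takes its least
value on the boundary.
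\end{lemma}

The second one is the existence of the capacitary potential
\cite[Chapters~6 and~8]{HKM}.

\begin{lemma}\label{potential}
If $B$ is an open ball and $E\subset B$ is a compact set of positive
capacity, then there is a bounded positive $d$-harmonic function in
$B\setminus E$ which tends to $0$ at $\partial B$.
\end{lemma}

The third one, due to Reshetnyak, extends the fact that holomorphic maps
pull back harmonic functions to harmonic functions
\cite[Theorem~14.39]{HKM}. For a non-constant quasiregular map $F$, let
$T_F$ be the transpose of $(\det DF)^{1/d}(DF)^{-1}$ where $\det DF>0$,
and the identity elsewhere. By~\eqref{qr} we have, almost everywhere,
\begin{equation}\label{elliptic}
K_O(F)^{-1/d}|\xi|\leq|T_F\,\xi|\leq K_I(F)^{1/d}|\xi|
\quad\text{for all }\xi\in\R^d.
\end{equation}

\begin{lemma}\label{pullback}
If $u$ is $d$-harmonic in an open set $G$, then $u\circ F$ is
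$T_F$-harmonic in $F^{-1}(G)$.
\end{lemma}

We also recall Gehring's oscillation lemma, together with its proof.
Here $\osc_S v=\max_S v-\min_S v$.

\begin{lemma}\label{oscillation}
If $v\in W^1_{d,\mathrm{loc}}(B(0,3))$ is continuous, then there is
$t\in[1,2]$ with
\[
\osc_{\partial B(0,t)}v\leq c_0\|\nabla v\|_{L^d(B(0,2))},
\]
where $c_0$ depends only on~$d$.
\end{lemma}

\begin{proof}
Since $d$ exceeds the dimension of $S=\partial B(0,t)$, the Sobolev
embedding theorem gives
$(\osc_S v)^d\leq c_0^d\int_S|\nabla v|^d\,d\mathcal{H}^{d-1}$ for smooth
$v$ and $1\leq t\leq2$. Integrate over $t\in[1,2]$. The resulting
inequality extends to general $v$ by mollification and implies the claim.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{schottky}]
We begin with a substitute for the Green function of $\R^d\setminus E$.
Choose $\rho$ with $E\subset B(0,\rho)$. Let $u$ be the function of
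Lemma~\ref{potential} for the ball $B(0,2\rho)$, multiplied by a constant
so that $u>1$ on $\partial B(0,\rho)$. For $z\notin E$ put
\[
g(z)=c+
\begin{cases}
1-u(z) & \text{if } |z|\leq\rho,\\
\min\{1-u(z),\log(|z|/\rho)\} & \text{if } \rho<|z|<2\rho,\\
\log(|z|/\rho) & \text{if } |z|\geq2\rho,
\end{cases}
\]
with $c$ so large that $g\geq1$. The minimum equals its first entry near
$|z|=\rho$ and, as $\log2<1$, its second entry near $|z|=2\rho$. So $g$ is
locally a $d$-harmonic function or the minimum of two such functions.
Since $u$ is bounded, there is a constant $c_1$ with
\begin{equation}\label{size}
\bigl|\log g(z)-\lambda(|z|)\bigr|\leq c_1
\quad\text{for all } z\notin E.
\end{equation}

We may assume that $a=0$ and $r=1$. By Lemmas~\ref{pullback}
and~\ref{minimum}, the function $w=g\circ F\geq1$ is $T$-superharmonic in
$B(0,3)$, where $T=T_F$. Put $v=\log w$ and fix a non-negative
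$\eta\in C_0^\infty(B(0,3))$ with $\eta=1$ on $B(0,2)$.
Taking $\varphi=\eta^dw^{1-d}$ in~\eqref{weak} gives
\[
(d-1)\int\eta^d|T\nabla v|^d\,dm
\leq d\int\eta^{d-1}|T\nabla v|^{d-1}|T\nabla\eta|\,dm .
\]
Hence $\|\eta\,T\nabla v\|_{L^d}\leq2\|T\nabla\eta\|_{L^d}$ by H\"older's
inequality, and \eqref{elliptic} yields
\[
\|\nabla v\|_{L^d(B(0,2))}\leq2\kappa(F)\|\nabla\eta\|_{L^d}.
\]
By Lemma~\ref{oscillation} there is a sphere $S=\partial B(0,t)$,
$1\leq t\leq2$, with $\osc_S v\leq c_2\kappa(F)$, where $c_2$ depends only
on~$d$.

Let $x,y\in B(0,1)$. The maximum principle for $|F|$ and the minimum
principle for $w$ provide $x',y'\in S$ with $|F(x)|\leq|F(x')|$ and
$v(y)\geq v(y')$. Using~\eqref{size} and $\kappa(F)\geq1$ we obtain
\[
\lambda(|F(x)|)-\lambda(|F(y)|)\leq v(x')-v(y')+2c_1
\leq(c_2+2c_1)\kappa(F).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\kappa=\kappa(f)$. By~\eqref{growth} there are $q>\kappa$ and
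$R\geq e^e$ such that $\lambda(M(r,f))\geq q\lambda(r)$ for $r\geq R$.
The numbers $R_n=M^n(R,f)$ then satisfy $\lambda(R_n)\geq q^n$ and
\begin{equation}\label{gap}
\lambda(R_{n+1})-\lambda(R_n)\geq(q-1)q^n.
\end{equation}
In particular they increase to $\infty$, and we use this $R$
in~\eqref{AL}. Note that $A_L$ is closed, that $f^{-1}(A_L)=A_{L+1}$, and
that $f^n\to\infty$ uniformly on~$A_L$.

\smallskip
\emph{Step 1. Every $a\notin J(f)$ has a neighbourhood which is either
disjoint from $A(f)$ or contained in one of the sets $A_L$. In particular,
$\partial A(f)\subset J(f)$.}

By the definition of $J(f)$, there are a ball $B(a,3r)$ and a compact set
of positive capacity which all iterates of $f$ omit in this ball. Suppose
that $B(a,r)$ contains a point $x$ of some $A_L$. For all $y\in B(a,r)$,
Theorem~\ref{schottky} together with \eqref{iter} and~\eqref{gap} gives
\[
\lambda(|f^{n+L+1}(y)|)\geq\lambda(R_{n+1})-C\kappa^{n+L+1}>\lambda(R_n)
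\quad\text{for } n\geq N,
\]
where $N$ does not depend on~$y$. Thus
$|f^{n+N+L+1}(y)|>R_{n+N}>R_n$ for all $n\in\N$, and so
$B(a,r)\subset A_{N+L+1}$.

\smallskip
\emph{Step 2. We have $J(f)\subset\overline{A(f)}$.}

Here we argue as in~\cite{BFN}. If an open set $U$ is disjoint from
$A(f)$, then the closed set $\R^d\setminus\bigcup_{k\geq1}f^k(U)$ contains
$A(f)$. By Lemma~\ref{exist} it meets all large spheres about~$0$, so it
has positive capacity by Lemma~\ref{spheres}. Hence
$U\cap J(f)=\emptyset$.

\smallskip
\emph{Step 3. We have $J(f)\cap\interior A(f)=\emptyset$.}

First observe the following.
\begin{itemize}
\item[$(*)$] If an open set $U$ meets $J(f)$, then each compact set of
positive capacity meets $f^n(U)$ for infinitely many~$n$.
\end{itemize}
Indeed, for every $m$ the open set $f^m(U)$ meets $J(f)$, and we can apply
the definition of $J(f)$ to it.

Suppose that the locally compact set $J(f)\cap\interior A(f)$ is not
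empty. It is covered by the closed sets $A_L$. By Baire's theorem there
are $a\in J(f)$, a ball $V=B(a,s)\subset A(f)$ and $L\in\N$ such that
$J(f)\cap V\subset A_L$. Complete invariance gives
$J(f)\cap f^n(V)\subset f^n(A_L)$. Therefore each compact subset of $J(f)$
is disjoint from $f^n(V)$ for all large~$n$. In particular,
$a\notin f^n(V)$ for large~$n$, and $J(f)$ has capacity zero by~$(*)$.

Lemma~\ref{spheres} now yields $t\in(0,s)$ with
$\partial B(a,t)\subset A(f)\setminus J(f)$. By Step~1 and compactness,
$f^n\to\infty$ uniformly on $\partial B(a,t)$. Since $f^n-a$ has no zeros
in $V$ for large~$n$, the minimum principle shows that $f^n\to\infty$
uniformly in $B(a,t)$. This contradicts~$(*)$.

\smallskip
Steps 2 and 3 give $J(f)\subset\partial A(f)$, and Step~1 gives the
opposite inclusion.
\end{proof}

\begin{remark}\label{constant}
Only one value $q>\kappa(f)$ was needed. Hence $J(f)=\partial A(f)$ as
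soon as
\[
\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}
>\bigl(K_O(f)K_I(f)\bigr)^{1/d},
\]
a condition which still forces $f$ to be of transcendental type. The
corresponding condition in \cite[Remark~4.1]{BFN} has the exponent
$1/(d-1)$ in place of~$1/d$.
\end{remark}

\begin{remark}
Step~3 depends on the growth condition through Step~1. A reader willing to
quote \cite[Theorem~1.4]{BN}, by which the points with bounded orbit form
a set of positive capacity, can instead obtain Step~3 in the same way as
Step~2. This is how $J(f)\subset\partial A(f)$ is proved in
\cite[Theorem~1.1]{BFN} for all maps of transcendental type.
\end{remark}

\end{document}
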